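\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dur}{\operatorname{dur}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Kronecker products with bounded multiplicities]
{Kronecker products of characters of the symmetric groups with bounded multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
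We extend the Bessenrodt--Bowman classification of multiplicity-free Kronecker
products to an arbitrary bound on the multiplicities. If no multiplicity in a product
of two non-linear irreducible characters of a symmetric group exceeds $M$, then the
labelling partitions lie within $O(M)$ nodes of one of four explicit families.
Conversely, multiplicities are bounded near these families. The linear dependence on
$M$ is best possible. We obtain the corresponding result for products of three characters.
\end{abstract}

\maketitle

\section{Introduction}

The Kronecker coefficients $g(\la,\mu,\nu)$ describe how the product
$[\la]\cdot[\mu]$ of two irreducible characters of $\Sym_n$ decomposes. No positive
combinatorial rule for them is known in general, and so it is natural to ask when they
are all small. In other words, one wants to read off from the two Young diagrams the size of
\[
g(\la,\mu)=\max\{g(\la,\mu,\nu)\mid \nu\vdash n\}.
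\]

For outer products and skew characters, the multiplicity-free cases were found by
Stembridge \cite{Ste01}, Gutschwager \cite{Gut10} and Thomas and Yong \cite{TY10}.
Bessenrodt and Bowman \cite{BB17} solved the Kronecker problem by listing all pairs with
$g(\la,\mu)=1$. The analogue for alternating groups is due to Homma (see
\cite[Section 5.1]{GPPRV}).

Beyond multiplicity one, the results known to us concern special shapes or the opposite
extreme. The formulae of Remmel \cite{Rem89,Rem92} and Rosas \cite{Ros01} show that
multiplicities are bounded for a hook times a hook or a 2-line partition. Polynomial
bounds for shapes of bounded Durfee length are given in \cite{Reg,PP23}, growth along
certain rays is studied in \cite{BRR}, and characters of nearly maximal degree are treated
in \cite{PPY19,Slo26}. In this paper we consider all pairs of partitions and all bounds at once.

A partition is \emph{linear} if it is $(n)$ or $(1^n)$. A \emph{$p$-line near-rectangle}
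is a partition with $p$ rows of which at least $p-1$ have the same length, that is,
$(x,y^{p-1})$ or $(x^{p-1},y)$, or else the conjugate of such a partition. We say that
$\la$ is \emph{$N$-close} to $\tau$ if $\tau$ is obtained from $\la$ by removing at most
$N$ nodes.

\begin{thm}\label{thm:list}
There is an absolute constant $C$ with the following property. Let $\la,\mu\vdash n$ be
non-linear, suppose that $g(\la,\mu)\leq M$, and put $N=CM$. Then, after interchanging
$\la$ and $\mu$ if necessary, one of the following holds:
\begin{enumerate}
\item $\mu$ is $N$-close to a linear partition, and $\la$ has at most $N$ removable nodes;
\item each of $\la$ and $\mu$ is $N$-close to a rectangle with two rows or two columns;
\item each of $\la$ and $\mu$ is $N$-close to a hook;
\item $\mu$ is $N$-close to a hook, and $\la$ is $N$-close to a $p$-line near-rectangle
with $p^2\leq N$.
\end{enumerate}
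Conversely, on the pairs satisfying one of $(1)$--$(4)$, the number $g(\la,\mu)$ is bounded
in terms of $N$ alone.
\end{thm}

Family (4) cannot be guessed from the multiplicity-free list, where the only non-linear
partners of a hook with a long arm and a long leg are $(n-1,1)$, $(k,k)$ and their
conjugates. For example, the products of $[x,y,y]$ with hooks have uniformly bounded
multiplicities. By contrast, the product of $[3x,2x,x]$, $[2x,2x,x,x]$ or $[x,x,1^x]$
with a hook whose arm and leg have length at least $x$ contains a multiplicity of order
at least $x$.

We prove the theorem in a quantitative form. Let $r(\la)$ be the number of removable nodes
of $\la$. Let $d(\la)$, $t(\la)$ and $h(\la)$ be the least number of nodes whose removal
leaves a linear partition, a rectangle with two rows or two columns, and a hook,
respectively. Let $q(\la)$ be the minimum of $h(\la)$ and of all the numbers
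$|\la|-|\tau|+p^2$, where $\tau\subseteq\la$ is a $p$-line near-rectangle. We define the
\emph{defect} of a pair of non-linear partitions to be
\[
\Delta(\la,\mu)=\min\{\,d(\mu)+r(\la),\ d(\la)+r(\mu),\ t(\la)+t(\mu),\
h(\mu)+q(\la),\ h(\la)+q(\mu)\,\}.
\]

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ such that, for all $n$ and all non-linear
$\la,\mu\vdash n$,
\[
c\,\Delta\ \leq\ g(\la,\mu)\ \leq\ 2\,(9\Delta+23)^{2\Delta},
\qquad\text{where }\Delta=\Delta(\la,\mu).
\]
\end{thm}

Theorem~\ref{thm:list} is an immediate consequence. Both bounds have the right form:
there are pairs of arbitrarily large defect with $g(\la,\mu)\leq\Delta+1$, and others with
$g(\la,\mu)\geq\lceil\Delta/4\rceil!$ (Examples~\ref{eg:low} and~\ref{eg:high}).

Bessenrodt and Bowman also showed that a product of three non-linear irreducible
characters always has multiplicities. We extend this as follows.

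\begin{thm}\label{thm:three}
There is an absolute constant $c>0$ with the following property. Let $\la,\mu,\nu\vdash n$
be non-linear with $d(\nu)\leq d(\la),d(\mu)$, and put $\Delta_3=\Delta(\la,\mu)+d(\nu)$.
Then the largest multiplicity in $[\la]\cdot[\mu]\cdot[\nu]$ lies between $c\,\Delta_3$
and $2(9\Delta_3+23)^{2\Delta_3}$.
\end{thm}

The constants are effective, but we have not tried to optimise them, and we do not obtain
the exact list of pairs for an individual value of $M$. The exact list for $M=1$ is an
input to our proof. We also take from \cite{BB17} the strategy of deleting rows and
columns by means of the semigroup property until a small ``seed'' is reached. One seed
suffices to produce a multiplicity~$2$. To produce a large multiplicity we cut a pair into
many seeds, using a zero-sum argument to make the sizes match and a count of dimensions
when that argument is unavailable. Hooks cannot be cut up in this way and need separate
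treatment.

The paper is organised as follows. Section~\ref{sec:back} collects our tools. In
Section~\ref{sec:upper} we prove the upper bound of Theorem~\ref{thm:main} and show that
Theorem~\ref{thm:main} implies Theorem~\ref{thm:three}. The remaining sections prove the
lower bound: Section~\ref{sec:depth} when one partition is nearly linear,
Section~\ref{sec:hook} when one is nearly a hook, and Section~\ref{sec:general} in general.

\section{Background and useful results}\label{sec:back}

\subsection{Symmetric group combinatorics}

We refer to \cite{Mac95} for standard material. We write $\la^t$ for the conjugate of
$\la$, $f^\la$ for the degree of $[\la]$, $\boxtimes$ for the outer product and
$c^\la_{\al\be}$ for Littlewood--Richardson coefficients. The Durfee length $\dur(\la)$
is the side of the largest square in $\la$. The \emph{limbs} of the hook $(n-j,1^j)$ are
its arm and its leg, of lengths $n-j-1$ and $j$.

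For characters $\chi,\psi$ we write $\chi\subseteq\psi$ if $\psi-\chi$ is a character or
zero, and we let $\|\chi\|$ be the largest multiplicity of an irreducible constituent of
$\chi$. Clearly $\|\chi\cdot\psi\|\geq\|\chi\|$ and $\|\chi\boxtimes\psi\|\geq\|\chi\|$
for $\psi\neq0$. Conjugating either partition changes neither $g(\la,\mu)$ nor
$\Delta(\la,\mu)$.

Throughout, $c$ denotes a positive absolute constant which may change from one occurrence
to the next. As $g(\la,\mu)\geq1$, in proving a bound $g(\la,\mu)\geq cm$ we may and do
assume that $m$ is large.

From the definitions, $d(\la)\geq h(\la)\geq q(\la)$ and $t(\la)\geq q(\la)-4$. Moreover,
\begin{equation}\label{eq:qdur}
q(\la)\geq\tfrac12(\dur(\la)-1)^2 .
\end{equation}
Indeed, if $k=\dur(\la)$, then a hook misses at least $(k-1)^2$ nodes of $\la$, a partition
with $p<k$ rows or columns misses at least $(k-p)^2$, and $(k-p)^2+p^2\geq k^2/2$.

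Let $P(n)=e^{o(n)}$ be the number of partitions of $n$. Comparing degrees and applying the
Cauchy--Schwarz inequality gives the well-known bound (compare \cite{PPY19})
\begin{equation}\label{eq:dim}
g(\la,\mu)\ \geq\ \frac{f^\la f^\mu}{\sum_{\nu\vdash n} f^\nu}\ \geq\
\frac{f^\la f^\mu}{\sqrt{P(n)\,n!}} .
\end{equation}

\begin{lem}\label{lem:count}
For any partition $\nu$ we have $\sum_{\al,\be}c^\nu_{\al\be}\leq2^{p^2}$, where $\al$
runs over the partitions with at most $p$ rows and $\be$ over those with at most $p$ columns.
\end{lem}

\begin{proof}
The sum counts Littlewood--Richardson tableaux with entries in $\{1,\dots,p\}$ on the
shapes $\nu/\be$. A column of index greater than $p$ starts in row~$1$, and the entries in
row $i$ are at most $i$, so its filling is forced. Each of the first $p$ columns, including
its length, is determined by its set of entries.
\end{proof}

\subsection{Multiplicity-free Kronecker products}

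\begin{thm}[{\cite[Theorem 1.1]{BB17}}]\label{thm:BB}
Up to interchanging the partitions and conjugating either of them, the pairs with
$g(\la,\mu)=1$ are: $(n)$ with any partition; $(n-1,1)$ with a partition having at most two
removable nodes; $(\lceil n/2\rceil,\lfloor n/2\rfloor)$ with itself; $(k,k)$ with
$(k+1,k-1)$, $(n-3,3)$ or a hook; a rectangle with $(n-2,2)$ or $(n-2,1^2)$; $(3^3)$ with
$(6,3)$ or $(5,4)$; and $(4^3)$ with $(6^2)$.
\end{thm}

We need three further known facts.
\begin{itemize}
\item[(K1)] If $\la$ and $\mu$ are hooks, then $g(\la,\mu)\leq2$ \cite{Rem89,Ros01}.
\item[(K2)] The square of $[\lceil n/2\rceil,\lfloor n/2\rfloor]$ contains every $[\ka]$
with at most four rows if $n$ is odd, and every $[\ka]$ with at most four rows, all even, if
$n$ is even; see \cite[Section 3]{BB17}.
\item[(K3)] Every constituent $[\nu]$ of $[\la]\cdot[\mu]$ satisfies
$\dur(\nu)\leq2\dur(\la)\dur(\mu)$ \cite{BR87,Dvi93}. Since $r(\nu)\leq2\dur(\nu)$, it
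follows that $r(\nu)\leq4\dur(\la)\dur(\mu)$.
\end{itemize}

\subsection{The semigroup property}

A \emph{line} of a partition is a row or a column, and a \emph{bundle} is a set of parallel
lines. The lines of a bundle $X$ of $\la$ form a partition, also denoted $X$, and deleting
them leaves a partition $\la\setminus X$. The next result is the semigroup property of
\cite{CHM07,Man11}, combined with a standard estimate for products of subspaces. We put
$g(\varnothing,\varnothing)=1$.

\begin{prop}\label{prop:semi}
If $X$ and $Y$ are bundles of $\la$ and $\mu$ with $|X|=|Y|$, then
\[
g(\la,\mu)-1\ \geq\ \bigl(g(X,Y)-1\bigr)+\bigl(g(\la\setminus X,\mu\setminus Y)-1\bigr).
\]
In particular, $g(\la,\mu)\geq g(\la\setminus X,\mu\setminus Y)$.
\end{prop}

\begin{proof}
After conjugating, $X$ and $Y$ consist of columns, so that $\la=X+(\la\setminus X)$ and
$\mu=Y+(\mu\setminus Y)$. The number $g(\la,\mu,\nu)$ is the dimension of the space of
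highest weight vectors of weight $(\la,\mu,\nu)$ for $GL_n^3$ in the polynomial ring
$\operatorname{Sym}(\CC^n\otimes\CC^n\otimes\CC^n)$. A product of highest weight vectors is
a highest weight vector, and the weights add. It therefore suffices to note that
$\dim UV\geq\dim U+\dim V-1$ for non-zero finite-dimensional spaces $U,V$ of polynomials.
If $u_1<\dots<u_a$ and $v_1<\dots<v_b$ are the leading monomials occurring in $U$ and $V$,
then $u_1v_1<\dots<u_av_1<u_av_2<\dots<u_av_b$ occur in $UV$.
\end{proof}

\begin{cor}\label{cor:seeds}
If $\la_1-\la_2\geq4s$, $\la_2-\la_3\geq4s$ and $\mu_2-\mu_3\geq6s$, then
$g(\la,\mu)\geq s+1$.
\end{cor}

\begin{proof}
We can split off the pair of column bundles $((8,4),(6,6))$ a total of $s$ times, and
$g((8,4),(6,6))\geq2$ by Theorem~\ref{thm:BB}.
\end{proof}

To find bundles of equal size we use a classical pigeonhole argument; see \cite{Lam87}.

\begin{lem}\label{lem:zero}
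Let $A,B\geq1$ and $S\geq0$. Consider two multisets of positive integers, with entries at
most $A$ and at most $B$ respectively, each with sum at least $S+AB$. Then they have
submultisets with a common sum in $(S,S+AB]$.
\end{lem}

\begin{proof}
We may take $A$ and $B$ to be integers. First let $S=0$. Choose entries $x_1,\dots,x_B$
from the first multiset and $y_1,\dots,y_A$ from the second. By symmetry we may assume that
$\sum x_i\leq\sum y_j$. For $0\leq i\leq B$, the least partial sum of the $y_j$ which is at
least $x_1+\dots+x_i$ exceeds it by one of $0,\dots,B-1$. Two of these excesses agree, and
subtracting gives a common sum in $(0,AB]$. For general $S$, repeat this on the unused
entries until the total exceeds $S$.
\end{proof}

\subsection{Dvir recursion and Littlewood's formula}

Write $\hat\nu=(\nu_2,\nu_3,\dots)$.

\begin{thm}[\cite{Dvi93}]\label{thm:dvir}
Let $\be=\la\cap\mu$. Then $g(\la,\mu,\nu)=0$ if $\nu_1>|\be|$, and
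$g(\la,\mu,\nu)=\langle[\la/\be]\cdot[\mu/\be],[\hat\nu]\rangle$ if $\nu_1=|\be|$.
\end{thm}

We shall also use Littlewood's formula \cite{Lit56}, a case of Mackey's theorem:
\begin{multline}\label{eq:mackey}
([\al]\boxtimes[\be])\cdot([\ga]\boxtimes[\de])
=\sum c^\al_{\al'\al''}c^\be_{\be'\be''}c^\ga_{\ga'\ga''}c^\de_{\de'\de''}\\
([\al']\cdot[\ga'])\boxtimes([\al'']\cdot[\de'])\boxtimes
([\be']\cdot[\ga''])\boxtimes([\be'']\cdot[\de'']).
\end{multline}
The sum is over all choices in which the two partitions in each bracket have the same size.
In particular,
\begin{equation}\label{eq:hook}
[\tau]\cdot([n-j]\boxtimes[1^j])=\sum_{\al\vdash n-j,\ \be\vdash j}
c^\tau_{\al\be}\,[\al]\boxtimes[\be^t].
\end{equation}

\subsection{Moving nodes}

Let $\pi=[n]+[n-1,1]$, and put $\dist(\la,\rho)=n-|\la\cap\rho|$ for $\la,\rho\vdash n$. By
the branching rule, multiplication by $\pi$ removes a node and then adds a node in all
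possible ways. Hence $[\rho]\subseteq[\la]\cdot\pi^e$ if and only if $\dist(\la,\rho)\leq e$.

\begin{lem}\label{lem:move}
If every constituent of $\chi$ is labelled by a partition with at most $R$ removable nodes,
then $\|\chi\cdot\pi^e\|\leq(R+2e)^{2e}\|\chi\|$.
\end{lem}

\begin{proof}
We have $\langle\chi\cdot\pi,[\nu]\rangle=\sum_{\sigma}\sum_{\rho}\langle\chi,[\rho]\rangle$,
where $\sigma\vdash n-1$ is contained in $\nu$ and $\rho\vdash n$ contains $\sigma$. Adding
or removing a node changes $r$ by at most one. So if some term is non-zero then
$r(\nu)\leq R+2$, and each contributing $\sigma$ has $r(\sigma)+1\leq R+2$ addable nodes.
Thus $\|\chi\cdot\pi\|\leq(R+2)^2\|\chi\|$, and we iterate with $R+2$ in place of $R$.
\end{proof}

This allows us to cut a thin diagram in two at the cost of a constant factor. We write
$\la=(\al,\be)$ if $\al$ consists of the first few rows of $\la$ and $\be$ of the remaining
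rows, if there are any.

\begin{lem}\label{lem:cut}
Let $\la=(\al,\be)$ and $\mu=(\ga,\de)$, where $\al,\ga$ have at most five rows and
$\be,\de$ have at most five columns. Then
$g(\la,\mu)\geq c\,\|([\al]\boxtimes[\be])\cdot([\ga]\boxtimes[\de])\|$.
\end{lem}

\begin{proof}
Let $\al$ have $s$ rows and suppose that $c^\rho_{\al\be}>0$. The rows of $\rho/\al$ have
length at most $\be_1\leq5$, and the columns of $\rho/\be$ have length at most $s$. Thus
$\rho$ has at most $25$ nodes outside $\la$ in its first $s$ rows, and none below them. By
Lemma~\ref{lem:count} we get $[\al]\boxtimes[\be]\subseteq2^{25}[\la]\cdot\pi^{25}$, and
likewise for $\mu$. As $\dur(\la),\dur(\mu)\leq5$, the result follows from (K3) and
Lemma~\ref{lem:move} applied to $[\la]\cdot[\mu]$.
\end{proof}

\section{The products on the list have bounded multiplicities}\label{sec:upper}

\begin{lem}\label{lem:nearrect}
If $\tau$ is a $p$-line near-rectangle and $\eta$ is a hook, then $g(\tau,\eta)\leq2^{p^2}$.
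\end{lem}

\begin{proof}
We may assume that $\tau$ has $p$ rows. Up to a power of the determinant, the $GL_p$-module
$V_\tau$ is a symmetric power of the natural module or of its dual. Since $c^\tau_{\al\be}$
is the multiplicity of $V_\be$ in $V_\tau\otimes V_\al^*$, Pieri's rule gives
$c^\tau_{\al\be}\leq1$. If $\eta=(n-j,1^j)$ then $[\eta]\subseteq[n-j]\boxtimes[1^j]$. Now
apply \eqref{eq:hook} and Lemma~\ref{lem:count}.
\end{proof}

\begin{prop}\label{prop:upper}
The upper bounds in Theorems~\ref{thm:main} and~\ref{thm:three} hold.
\end{prop}

\begin{proof}
Let $\Delta=\Delta(\la,\mu)$. We claim that, after suitable conjugations,
$[\la]\cdot[\mu]\subseteq\chi\cdot\pi^\Delta$ for a character $\chi$ with
$\|\chi\|\leq2^{\Delta+1}$ whose constituents have at most $4\Delta+16$ removable nodes. Up
to symmetry there are three cases.

If $\Delta=d(\mu)+r(\la)$, we may assume that $\dist(\mu,(n))=d(\mu)$, and we take
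$\chi=[\la]$.

If $\Delta=t(\la)+t(\mu)$, put $\tau=(\lceil n/2\rceil,\lfloor n/2\rfloor)$. We may assume
that $\dist(\la,\tau)\leq t(\la)$ and $\dist(\mu,\tau)\leq t(\mu)$. Then $\chi=[\tau]^2$
has the required properties by Theorem~\ref{thm:BB} and (K3).

Finally, let $\Delta=h(\mu)+q(\la)$. A hook is contained in a hook of any larger size. The
same holds for $p$-line near-rectangles: in $(x,y^{p-1})$ lengthen the first row, and in
$(x^{p-1},y)$ lengthen the last row until a rectangle is reached and then the first row.
So there are $\tau,\eta\vdash n$ with $\dist(\la,\tau)+\dist(\mu,\eta)\leq\Delta$, where
$\eta$ is a hook and $\tau$ is a hook or a $p$-line near-rectangle with $p^2\leq\Delta$. We
take $\chi=[\tau]\cdot[\eta]$ and use (K1), (K3) and Lemma~\ref{lem:nearrect}.

The claim and Lemma~\ref{lem:move} give
$g(\la,\mu)\leq2^{\Delta+1}(6\Delta+16)^{2\Delta}\leq2(9\Delta+23)^{2\Delta}$. For three
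factors we may assume that $[\nu]\subseteq\pi^{d(\nu)}$. The triple product is then
contained in $\chi\cdot\pi^{\Delta_3}$, and the same estimate applies.
\end{proof}

We close this section by reducing the case of three factors to that of two.

\begin{prop}\label{prop:three}
Theorem~\ref{thm:main} implies Theorem~\ref{thm:three}.
\end{prop}

\begin{proof}
Let $\psi=[\la]\cdot[\mu]\cdot[\nu]$. As $\|\psi\|\geq g(\la,\mu)\geq c\,\Delta(\la,\mu)$, it
remains to show that $\|\psi\|\geq cm$ whenever $d(\la),d(\mu),d(\nu)\geq m$. This statement
is symmetric in the three partitions, and we may assume that each of the three pairs has
defect less than $m/100$. Either two of the partitions have $h<m/100$, or two of them have
$h\geq m/100$. In the second case the defect of those two must equal the sum of their
values of $t$. After relabelling, we therefore have $h(\la),h(\mu)<m/100$ or
$t(\la)+t(\mu)<m/100$.

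It suffices to find a constituent $[\ka]$ of $[\la]\cdot[\mu]$ with $q(\ka)\geq m/10-1$, for
then $\Delta(\ka,\nu)\geq\min\{d(\nu),q(\ka)-4\}$ and $\|\psi\|\geq g(\ka,\nu)\geq cm$.

Suppose that $h(\la),h(\mu)<m/100$. After conjugating, $\la$ and $\mu$ are within distance
$m/100$ of hooks $(n-a,1^a)$ and $(n-b,1^b)$ with $0.99m\leq a,b\leq n/2$. Put
$z=\lfloor m/4\rfloor$. By \eqref{eq:mackey}, the character
$([n-a]\boxtimes[1^a])\cdot([n-b]\boxtimes[1^b])$ contains
\[
[n-a-b+z]\boxtimes[1^{b-z}]\boxtimes[1^{a-z}]\boxtimes[z]\ \supseteq\
[n-a-b+z,\,z,\,1^{a+b-2z}].
\]
It is also contained in $[\la]\cdot[\mu]\cdot\pi^e$ for some $e\leq m/50+2$. So
$[\la]\cdot[\mu]$ has a constituent $[\ka]$ whose second row and first column both have
length at least $m/5$. A hook misses at least $m/5-1$ nodes of $\ka$, and a partition with
$p$ rows or $p$ columns misses at least $m/5-p$. Hence $q(\ka)\geq m/5-1$.

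Suppose that $t(\la)+t(\mu)<m/100$. After conjugating,
$[\lceil n/2\rceil,\lfloor n/2\rfloor]^2\subseteq[\la]\cdot[\mu]\cdot\pi^e$ with
$e\leq m/100\leq n/100$. By (K2) this square has a constituent within bounded distance of
$(n/2,n/3,n/6)$. So $[\la]\cdot[\mu]$ has a constituent $[\ka]$ for which $\ka_1-\ka_2$,
$\ka_2-\ka_3$ and $\ka_3$ are all at least $n/10$. A near-rectangle with $p$ rows either has
$p\leq2$ or has two equal rows among its first three, so it misses at least $n/10$ nodes of
$\ka$. Hooks and partitions with $p$ columns are dealt with as before, and we obtain
$q(\ka)\geq n/10-1\geq m/10-1$.
\end{proof}

\section{Products with a partition of small depth}\label{sec:depth}

We begin the proof of the lower bound with its easiest case, and then show that the bounds
in Theorem~\ref{thm:main} cannot be essentially improved.

\begin{prop}\label{prop:depth}
If $d=d(\mu)\geq1$ and $r=r(\la)$, then $g(\la,\mu)\geq(r-2d)\,d!$.
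\end{prop}

\begin{proof}
We may assume that $\mu_1=n-d$ and $r>2d$. Let $A_1,\dots,A_r$ be the removable nodes of
$\la$ from top to bottom, and let $B_i$ be the addable node in the row directly below $A_i$.
Form $\nu$ from $\la$ by removing $A_1,\dots,A_{d-1}$ and adding $B_d,\dots,B_{2d-2}$. Then
$\be=\la\cap\nu$ has size $n-d+1$. Each of $\la/\be$ and $\nu/\be$ consists of $d-1$ nodes
in distinct rows and columns, and so affords the regular character of $\Sym_{d-1}$.

By Frobenius reciprocity,
\[
\langle[\la]\cdot[\nu],[n-d]\boxtimes[\hat\mu]\rangle
=\sum_{\ga\vdash n-d}\langle[\la/\ga]\cdot[\nu/\ga],[\hat\mu]\rangle .
\]
If $\ga$ is obtained from $\be$ by removing $A_i$ with $i\geq2d$, then $[\la/\ga]$ and
$[\nu/\ga]$ are both the regular character of $\Sym_d$. So the right-hand side is at least
$(r-2d+1)\,d!\,f^{\hat\mu}$. By Pieri's rule and Theorem~\ref{thm:dvir}, the left-hand side is
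\[
g(\la,\nu,\mu)+\sum_\ka g(\la,\nu,(n-d+1,\ka))
=g(\la,\nu,\mu)+\sum_\ka(d-1)!\,f^\ka,
\]
where $\ka$ runs over the partitions obtained by removing a node from $\hat\mu$. Since
$\sum_\ka f^\ka=f^{\hat\mu}$, the result follows.
\end{proof}

\begin{eg}\label{eg:low}
Let $\la=(k,k)$ and $\mu=(k+j,k-j)$ with $k\geq4j\geq4$, so that $\Delta(\la,\mu)=2j$. The
coefficient $g(\la,\mu,\nu)$ is the multiplicity of a simple module of dimension $2j+1$ for
$H=SL_2\times SL_2$ in the $GL_4$-module $S_\nu(\CC^2\otimes\CC^2)$. The image $SO_4$ of $H$
has a dense orbit on the flag variety of $GL_4$. By the Borel--Weil theorem, every simple
$GL_4$-module therefore embeds in $\CC[H]$, where each simple $H$-module occurs as often as
its dimension. Hence $g(\la,\mu)\leq\Delta+1$.
\end{eg}

\begin{eg}\label{eg:high}
Let $\la=(3d,3d-1,\dots,1)$ and $\mu=(n-d,d)$. Then $\Delta\leq4d$, and
Proposition~\ref{prop:depth} gives $g(\la,\mu)\geq d!\geq\lceil\Delta/4\rceil!$. The defect
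tends to infinity with $d$, by Proposition~\ref{prop:upper}.
\end{eg}

\section{Products with a hook}\label{sec:hook}

This section is devoted to the following result.

\begin{prop}\label{prop:hook}
If $d(\mu)\geq m$, $h(\mu)\leq m/100$ and $q(\la)\geq m$, then $g(\la,\mu)\geq cm$.
\end{prop}

We first treat the case in which $\mu$ is a hook. The long limbs of $\mu$ allow us to delete
lines from $\la$ freely, and we shall use this to reduce to one of a few model shapes.

\subsection{Minors}

A \emph{minor} of $\la$ is a partition obtained from it by deleting rows and columns. Let
$\tau$ be a partition with $d(\tau)\geq2$. We call a hook \emph{balanced for $\tau$} if both
its limbs have length at least $d(\tau)/2-1$. Let $G(\tau)$ be the minimum of $g(\tau,\eta)$
over the hooks $\eta$ of size $|\tau|$ which are balanced for $\tau$.

\begin{lem}\label{lem:minor}
If $\tau$ is a minor of $\la$ and $\mu$ is a hook which is balanced for $\tau$, then
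$g(\la,\mu)\geq G(\tau)$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=|\tau|$ being trivial. Write
$\tau=\la\cap(I\times J)$ for a set $I$ of $\tau^t_1$ rows and a set $J$ of $\tau_1$
columns, and put $D=\max\{\tau_1,\tau_1^t\}=|\tau|-d(\tau)$. Choose a shortest non-empty line
of $\la$ belonging to neither $I$ nor $J$. By symmetry we may assume it is a row, of length
$\ell$ say.

We claim that $n-2\ell\geq d(\tau)-1$. If $\ell\leq D+1$, this follows from
$n\geq|\tau|+\ell$. Otherwise the row meets two columns outside $J$. Each of these has length
at least $\ell$, so $n\geq|\tau|+2\ell$, and the claim follows again.

Delete the chosen row from $\la$, and delete $\ell$ nodes from the longer limb of $\mu$.
This limb retains at least $(n-1)/2-\ell\geq d(\tau)/2-1$ nodes, so the new hook is balanced
for $\tau$. Proposition~\ref{prop:semi} completes the induction.
\end{proof}

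\subsection{The model shapes}

\begin{lem}\label{lem:square}
For all large $s$ we have $G((s^s))\geq s^2$.
\end{lem}

\begin{proof}
Let $n=s^2$. The mean hook length of $(s^s)$ is $s$, so the hook formula and the inequality
of arithmetic and geometric means give $f^{(s^s)}\geq n!/n^{n/2}$. A balanced hook of size
$n$ has degree $\binom{n-1}{j}$ with $j=n/2+O(s)$, and this is $2^{n-o(n)}$. By
\eqref{eq:dim} and $n!\geq(n/e)^n$, we obtain $G((s^s))\geq(2/\sqrt e\,)^{n-o(n)}$. Finally,
$2>\sqrt e$.
\end{proof}

\begin{lem}\label{lem:leg}
Let $u\in\{2,3\}$ and let $x$ be a positive multiple of $200$. Then
$G((x^u,1^x))\geq cx^{u-1}$.
\end{lem}

\begin{proof}
Let $\tau=(x^u,1^x)$, so that $n=(u+1)x$ and $d(\tau)=ux-u$. Let $\eta=(n-j,1^j)$ be
balanced for $\tau$. Put $s=x/100$ and $N=n-j-x/2$. Balancedness gives
$x/2-2\leq N\leq ux-x/2+3$, and so $12s\leq N\leq ux-12s$.

For $\al\subseteq(x^u)$ write $\al^\vee=(x-\al_u,\dots,x-\al_1)$, so that
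$c^{(x^u)}_{\al\al^\vee}=1$. By \eqref{eq:mackey}, the character
$\psi=([x^u]\boxtimes[1^x])\cdot([n-j]\boxtimes[1^j])$ contains
\[
\sum_{\al\vdash N,\ \al\subseteq(x^u)}
\bigl([\al]\boxtimes[x/2]\bigr)\boxtimes\bigl([(\al^\vee)^t]\boxtimes[1^{x/2}]\bigr).
\]

Choose $\rho\vdash N$ such that all consecutive differences in the sequence
$x,\rho_1,\dots,\rho_u,0$ are at least $2s$. This is possible: starting from the smallest
partition with these differences and lengthening the rows in turn from the top, we pass
through every size from $12s$ to $ux-12s$. Put
\[
\nu^+=\rho+(s^u)+(x/2-us),\qquad \nu^-=\rho^\vee+(s^u)+(x/2-us).
\]
If $\al=\rho+z$, where $z\in\mathbb Z^u$ satisfies $\sum z_i=0$ and $|z_i|\leq s$, then
$\nu^+/\al$ and $\nu^-/\al^\vee$ are horizontal strips of size $x/2$. There are at least
$(s/2)^{u-1}$ such $z$. By Pieri's rule, $\psi$ contains at least this many copies of
$[\nu^+]\boxtimes[(\nu^-)^t]$. Now apply Lemma~\ref{lem:cut}.
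\end{proof}

A \emph{pattern} is one of the five compositions $\mathbf p=(p_1,\dots,p_v)$ in the table
below. We put $p=\sum p_i$ and $E(\mathbf p)=\sum_{i<l}p_ip_l-(p-1)$, and for $x\geq1$ we
attach to $\mathbf p$ a dominant weight $\ka$ of $GL_p$.
\[
\begin{array}{c|ccccc}
\mathbf p&(1,1,1)&(2,2)&(1,2,1)&(2,3)&(3,2)\\ \hline
\ka&(2x,x,0)&(x,x,0,0)&(2x,x,x,0)&(x,x,0,0,0)&(x,x,x,0,0)\\
E(\mathbf p)&1&1&2&2&2
\end{array}
\]
Let $\tau(\mathbf p,x)=\ka+((30x)^p)$.

\begin{lem}\label{lem:pattern}
We have $G(\tau(\mathbf p,x))\geq cx^{E(\mathbf p)}$.
\end{lem}

\begin{proof}
By Weyl's formula, $\dim V_\ka\geq(x/4)^{\sum_{i<l}p_ip_l}$. The weights of $V_\ka$ have
entries in $[0,2x]$ and a fixed sum, so there are at most $(2x+1)^{p-1}$ of them. Some weight
$\omega$ therefore has multiplicity $K_{\ka\omega}\geq cx^{E(\mathbf p)}$.

Write $N=30x$ and $\tau=\tau(\mathbf p,x)$, and let $\eta=(n-j,1^j)$ be balanced for $\tau$.
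As $d(\tau)\geq(p-1)N\geq2N$, we have $N-1\leq j\leq n-N$. As $n=pN+|\ka|$ and
$|\ka|\leq4x$, it follows that $20x\leq j-|\ka|\leq pN-20x$. Since $2x\binom p2\leq20x$, we
can choose, as in the previous proof, a partition $\sigma\subseteq(N^p)$ of size $j-|\ka|$
with $\sigma_i-\sigma_{i+1}\geq2x$ for $1\leq i<p$.

Put $\al=(N-\sigma_p,\dots,N-\sigma_1)$ and $\be=\sigma+\omega$. Then $\be$ is a partition of
$j$, and $\be/\sigma$ is a horizontal strip with row lengths $\omega_1,\dots,\omega_p$.
Moreover $V_\tau\otimes V_\al^*\cong V_\ka\otimes V_\sigma$, and hence
$c^\tau_{\al\be}=c^\be_{\sigma\ka}=K_{\ka\omega}$. By \eqref{eq:hook} we have
$\|[\tau]\cdot([n-j]\boxtimes[1^j])\|\geq K_{\ka\omega}$, and Lemma~\ref{lem:cut} gives the
result.
\end{proof}

We say that $\la$ \emph{has pattern $\mathbf p$ at scale $y$} if it has $p$ rows, each of
length at least $y$, which fall into successive groups of sizes $p_1,\dots,p_v$ so that every
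row in a group is at least $y$ longer than every row in the next group. Deleting the other
rows and the surplus columns then shows that $\tau(\mathbf p,\lfloor y/30\rfloor)$ is a minor
of $\la$.

\subsection{Finding a model shape}

\begin{lem}\label{lem:purehook}
If $\mu$ is a hook whose limbs have length at least $m$, and $q(\la)\geq m$, then
$g(\la,\mu)\geq cm$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:minor} it suffices to find a minor $\tau$ of $\la$ or $\la^t$ with
$|\tau|\leq m$ and $G(\tau)\geq cm$. Put $k=\dur(\la)$ and $y=\sqrt m$. If $k\geq y/100$, we
take the square of side $\lceil y/100\rceil$ and use Lemma~\ref{lem:square}. So assume that
$k<y/100$, and note that $ky<m/100$.

Let $\al=(\la_1-k,\dots,\la_k-k)$ and $\be=(\la^t_1-k,\dots,\la^t_k-k)$. Then
\[
m\leq h(\la)=(k-1)^2+(|\al|-\al_1)+(|\be|-\be_1).
\]
Conjugating $\la$ if necessary, we may assume that $|\al|-\al_1\geq m/3$.

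\smallskip
\textbf{Case 1:} $|\be|\geq m/10$. If $\al_u\geq x$ and $\be_1\geq x$, then $(x^u,1^x)$ is a
minor of $\la$: keep the rows $1,\dots,u,k+1,\dots,k+x$ and the columns
$1,k+1,\dots,k+x-1$. We have $\be_1\geq|\be|/k\geq y$, and similarly $\al_1\geq y$. So if
$\al_3\geq y$ or $\be_3\geq y$, then Lemma~\ref{lem:leg} applies to a minor of $\la$ or
$\la^t$, with $u=3$ and $x=200\lfloor y/200\rfloor$. Otherwise $\al_2\geq m/3-ky$ and
$2\be_1\geq m/10-ky$. Both $\al_2$ and $\be_1$ are then at least $m/25$, and
Lemma~\ref{lem:leg} applies with $u=2$ and $x=200\lfloor m/5000\rfloor$.

\smallskip
\textbf{Case 2:} $|\be|<m/10$. Put $y'=m/100$. By Lemma~\ref{lem:pattern} we are done if
$\la$ has a pattern with $E=2$ at scale $y$, or a pattern with $E=1$ at scale $y'$. Suppose
it has neither. We shall contradict the assumption $q(\la)\geq m$. Let $p\leq k$ be the
number of rows of length at least $y$. The other rows contain at most $|\be|+ky\leq0.11m$
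nodes.

First let $p\geq5$, and consider the rows $1,2,3,p-1,p$. As the patterns $(2,3)$ and $(3,2)$
are absent, we have $\la_2-\la_3<y$ and $\la_3-\la_{p-1}<y$. As $(1,2,1)$ is absent, we have
$\la_1-\la_2<y$ or $\la_{p-1}-\la_p<y$. Thus $p-1$ consecutive rows among the first $p$
differ in length by less than $3y$. Shortening them to a common length gives a $p$-line
near-rectangle, and so $q(\la)\leq0.11m+3ky+k^2<m$.

Now let $p\leq4$, and let $p'\leq p$ be the number of rows of length at least $y'$. The other
rows contain at most $0.11m+4y'$ nodes. If $p'\leq2$, the first two rows already form a
near-rectangle. If $p'=3$, the absence of $(1,1,1)$ shows that two adjacent rows among the
first three differ by less than $y'$. If $p'=4$, the absence of $(2,2)$ gives
$\la_2-\la_3<y'$, and the absence of $(1,1,1)$ gives $\la_1-\la_3<y'$ or $\la_3-\la_4<y'$. In
both of these cases, removing at most $4y'$ nodes from the first $p'$ rows leaves a
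near-rectangle. Hence $q(\la)\leq0.11m+8y'+16<m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hook}]
Put $h=h(\mu)$ and $k=\dur(\la)$. We may assume that $\mu_1\geq\mu_1^t$, and that $\la$ has
at least as many nodes below its Durfee square as to the right of it. Then
\[
\mu_1^t-1=d(\mu)-h\geq0.99m,\qquad \mu_1-1\geq(n-1-h)/2,\qquad n\geq1.98m .
\]
The columns $2,\dots,\mu_2$ of $\mu$ have total length $W=h+\mu_2-1\leq2h$.

Delete rows from the bottom of $\la$ until their total length $N$ first satisfies $N\geq W$,
and call the result $\tilde\la$. The last row deleted has length at most $k+W$. This is clear
if it lies below the Durfee square. If it does not, then fewer than $W$ nodes lie below the
square, and hence fewer than $W$ lie to its right. Thus $N\leq2W+k\leq4h+k$.

From $\mu$ we delete the columns $2,\dots,\mu_2$ together with $N-W$ columns of length one.
There are enough of these, and the result is a hook $\tilde\mu$ whose leg has length
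$\mu^t_1-1$ and whose arm has length at least
\[
\mu_1-1-N\ \geq\ (n-1-h)/2-4h-\sqrt n\ \geq\ m/2 .
\]
Since $\tilde\la\subseteq\la$, the estimate \eqref{eq:qdur} gives
\[
q(\tilde\la)\ \geq\ q(\la)-N\ \geq\ q(\la)-m/25-1-\sqrt{2q(\la)}\ \geq\ m/2 .
\]
Therefore $g(\la,\mu)\geq g(\tilde\la,\tilde\mu)\geq cm$ by Proposition~\ref{prop:semi} and
Lemma~\ref{lem:purehook}.
\end{proof}

\section{The general case}\label{sec:general}

It remains to consider pairs in which neither partition is near a hook. For $s\in\{2,3\}$,
let $w_s(\rho)$ be the number of nodes of $\rho$ whose row and column both have length at
least $s$. Note that $w_2(\rho)\geq h(\rho)$ and $w_2(\rho)\geq w_3(\rho)$.

\subsection{Cutting a pair into seeds}

\begin{prop}\label{prop:pack}
We have $g(\la,\mu)\geq c\,\min\{w_2(\la),w_3(\mu)\}$.
\end{prop}

\begin{proof}
We put $s=2$ when discussing $\la$ and its pieces, and $s=3$ when discussing $\mu$ and its
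pieces, and we write $w$ for $w_s$. A line is \emph{thin} if its length is less than $s$, and
a node is thin if it lies in a thin line. So $\rho\vdash n$ has $n-w(\rho)$ thin nodes, and it
has a bundle of thin lines of size at least $(n-w(\rho))/2$. We need three further
observations.

\begin{itemize}
\item[(a)] \emph{If $w(\rho)\geq5$, then deleting a bundle of thin lines does not change
$w(\rho)$.} As $w(\rho)>(s-1)^2$, the partition $\rho$ contains $(s^s)$. Deleting thin
columns affects only the first $s-1$ rows, and these keep length at least $s$. The same
argument applies to rows.
\item[(b)] \emph{If $X$ is a bundle of lines of length at most $L$, then each of $X$ and
$\rho\setminus X$ has at most $n-w(\rho)+2L$ thin nodes.} A node which was not thin in $\rho$
can only become thin by lying in one of the at most $L$ lines crossing $X$, and a thin line
has at most two nodes.
\item[(c)] \emph{There is a bundle of $\rho$ of size at least $3n/8$ whose lines have length
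at most $2\sqrt n$.} At most $\sqrt n/2$ rows and at most $\sqrt n/2$ columns are longer than
this, and they intersect in at most $n/4$ nodes.
\end{itemize}

Let $m=\min\{w(\la),w(\mu)\}$ and $\varphi(m)=m+m^{3/4}$. Fix a sufficiently large $n_0$ and
put $c_0=1/\varphi(n_0)$. We prove by induction on $n$ that
\begin{equation}\label{eq:ind}
g(\la,\mu)-1\geq c_0\,\varphi(m)\qquad\text{whenever }m\geq13 .
\end{equation}
Every pair in Theorem~\ref{thm:BB} has $n\leq12$, or includes a partition with $w_2\leq6$, or
consists of two partitions with $w_3=0$. So $m\geq13$ forces $g(\la,\mu)\geq2$, which proves
\eqref{eq:ind} for $n\leq n_0$. Now let $n>n_0$.

\smallskip
\textbf{Case 1:} $n-m\geq10\sqrt n$. Write $\{\la,\mu\}=\{\rho,\rho'\}$ with $w(\rho)=m$.
Then $\rho$ has a bundle of thin lines of size at least $5\sqrt n$.

Suppose that $w(\rho')\geq m+8\sqrt n$. By (c) and Lemma~\ref{lem:zero}, we can delete
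non-empty bundles of a common size at most $4\sqrt n$, consisting of thin lines of $\rho$ and
of lines of $\rho'$ of length at most $2\sqrt n$. By (a) and (b), $w(\rho)$ is unchanged and
$w(\rho')$ drops by at most $8\sqrt n$.

If instead $w(\rho')<m+8\sqrt n$, then $\rho'$ has a bundle of thin lines of size at least
$\sqrt n$. By Lemma~\ref{lem:zero}, we can delete non-empty bundles of thin lines of a common
size from both partitions, and by (a) this changes neither value of $w$.

Either way we reach a smaller pair with the same value of $m$, and \eqref{eq:ind} follows from
Proposition~\ref{prop:semi}.

\smallskip
\textbf{Case 2:} $n-m<10\sqrt n$, and one of $\la,\mu$ has a bundle of size at least
$3n^{5/6}$ whose lines have length at most $n^{1/3}$. Apply (c) to the other partition, and
then apply Lemma~\ref{lem:zero} with $A=n^{1/3}$, $B=2\sqrt n$ and $S=n^{5/6}$. We obtain
bundles $X$ of $\la$ and $Y$ of $\mu$ of a common size $n_1\in[n^{5/6},3n^{5/6}]$, all of
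whose lines have length at most $2\sqrt n$.

Let $m_1$ and $m_2$ be the values of $m$ for the pairs $(X,Y)$ and
$(\la\setminus X,\mu\setminus Y)$. By (b), $m_1\geq n_1-14\sqrt n$ and
$m_2\geq n-n_1-14\sqrt n$. In particular both are at least $13$, and
\[
m_1^{3/4}\geq\tfrac12n^{5/8},\qquad m_2^{3/4}\geq n^{3/4}-O(n^{7/12}).
\]
Since $5/8>7/12>1/2$ and $n_0$ is large,
\[
\varphi(m_1)+\varphi(m_2)\ \geq\ n-28\sqrt n+\tfrac12n^{5/8}+n^{3/4}-O(n^{7/12})
\ \geq\ \varphi(n)\ \geq\ \varphi(m).
\]
Now \eqref{eq:ind} follows from Proposition~\ref{prop:semi} and the inductive hypothesis for
the two pieces.

\smallskip
\textbf{Case 3:} neither $\la$ nor $\mu$ has such a bundle. The nodes of $\la$ whose row and
column are both longer than $n^{1/3}$ form a partition $\la^\circ$ of size at least
$n-6n^{5/6}$. It has at most $n^{2/3}$ rows and at most $n^{2/3}$ columns. By the hook
formula,
\[
f^\la\ \geq\ f^{\la^\circ}\ \geq\ |\la^\circ|!\,/\,(2n^{2/3})^{n}\ \geq\ n^{n/3-o(n)},
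\]
and the same holds for $\mu$. By \eqref{eq:dim}, $g(\la,\mu)\geq n^{n/6-o(n)}$. As $n_0$ is
large, this exceeds $1+\varphi(n)$, and \eqref{eq:ind} holds once more.
\end{proof}

\subsection{Partitions made up of short lines}

When $w_3(\la)$ and $w_3(\mu)$ are both small, there need not be many seeds to split off. An
example is the pair $((x,x,1^{2y}),(x+y,x+y))$. Here we use Littlewood's formula to expose
the seeds.

\begin{prop}\label{prop:two}
If $h(\la)$, $h(\mu)$ and $t(\la)$ are all at least $m$, then $g(\la,\mu)\geq cm$.
\end{prop}

\begin{proof}
We have $w_2(\la),w_2(\mu)\geq m$. By Proposition~\ref{prop:pack} we may assume that
$w_3(\la),w_3(\mu)<m/100$. Each partition then has more than $0.99m$ nodes in lines of length
exactly two. After conjugating, $\la_2-\la_3$ and $\mu_2-\mu_3$ are both at least $0.24m$. We
also have $n-2\la_2\geq t(\la)\geq m$ and $\la_3+\la_4\leq w_3(\la)+4$.

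The rows of $\la$ of index at least $4$ and length at least $3$ have total size at most
$w_3(\la)$. Delete all of them, or all but one, so that an even number of nodes is removed,
and delete the same number of nodes from $\mu$ in columns of length two. Then do the same
with the roles of $\la$ and $\mu$ exchanged. By Proposition~\ref{prop:semi} we may replace
$(\la,\mu)$ by the resulting pair, which satisfies
\[
\la_5,\mu_5\leq2,\qquad \la_2-\la_3,\ \mu_2-\mu_3\geq m/5,\qquad
n-2\la_2\geq0.99m,\qquad \la_3+\la_4\leq m/100+4 .
\]

Put $s=\lfloor m/50\rfloor$. If $\la_1-\la_2\geq4s$, we are done by
Corollary~\ref{cor:seeds}. Otherwise write $\la=(\al,\be)$ and $\mu=(\ga,\de)$, cutting after
the fourth row. Then
\[
|\be|=(n-2\la_2)-(\la_1-\la_2)-\la_3-\la_4\geq4s .
\]
Let $j=\min\{|\al|,|\ga|-4s\}$, and note that $j\geq12s$. We claim that there are partitions
$\al'\subseteq\al$ and $\ga'\subseteq\ga$ of $j$ with
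\[
\al'_2-\al'_3\geq6s,\qquad \ga'_1-\ga'_2\geq4s,\qquad \ga'_2-\ga'_3\geq4s .
\]
To find $\ga'$, first remove $4s$ nodes from the second row of $\ga$. Then, one node at a
time, empty rows $4$ and $3$, shorten row $2$ to length $4s$, and shorten row $1$ to length
$8s$. The two inequalities hold throughout, and we pass through every size from $|\ga|-4s$ to
$12s$. To find $\al'$, shrink $\al$ to $(6s,6s)$ in the same order.

The numbers $|\al|-j$, $|\ga|-j$ and $n-|\al|-|\ga|+j$ are non-negative; for the last of them
we use $|\be|\geq4s$. So \eqref{eq:mackey} shows that
$([\al]\boxtimes[\be])\cdot([\ga]\boxtimes[\de])$ contains $([\al']\cdot[\ga'])\boxtimes\psi$
for a non-zero character $\psi$. Lemma~\ref{lem:cut} and Corollary~\ref{cor:seeds} now give
$g(\la,\mu)\geq c\,g(\ga',\al')\geq c(s+1)$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
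The upper bound is Proposition~\ref{prop:upper}. For the lower bound put
$m=\Delta(\la,\mu)/4$.

If $d(\mu)\leq m$, then $r(\la)\geq3m$, and Proposition~\ref{prop:depth} gives
$g(\la,\mu)\geq m$. By symmetry we may therefore assume that $d(\la),d(\mu)>m$.

If $h(\mu)\leq m/100$, then $q(\la)\geq m$, and Proposition~\ref{prop:hook} applies. By
symmetry we may therefore assume that $h(\la),h(\mu)>m/100$.

Finally $t(\la)+t(\mu)\geq4m$, so after interchanging the partitions we have $t(\la)\geq m$.
Proposition~\ref{prop:two}, with $m/100$ in place of $m$, gives $g(\la,\mu)\geq cm$.
\end{proof}

If $g(\la,\mu)\leq M$, then $\Delta(\la,\mu)\leq M/c$, and so one of the conditions of
Theorem~\ref{thm:list} holds with $N=M/c$. Conversely, each of those conditions implies that
$\Delta(\la,\mu)\leq3N$. This proves Theorem~\ref{thm:list}, and Theorem~\ref{thm:three}
follows from Proposition~\ref{prop:three}.

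\end{document}
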